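\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Chr}{Chr}

\title{The Map Color Theorem for nonorientable surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jammes gave a Heawood-type bound on the chromatic number of a graph embedded in a surface with all of its vertices on the boundary. We show that this bound is attained on every nonorientable surface except the projective plane with two holes and the Klein bottle with one hole. We also determine, for every nonorientable surface with boundary, the highest dimension in which it has a substantial tight polyhedral embedding. This completes the nonorientable case of a problem studied by K\"uhnel in 1980.
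\end{abstract}

\section{Introduction}

The nonorientable half of the Map Color Theorem (see Ringel~\cite{Ringel}) says that the largest chromatic number of a graph in $N_k$, the sphere with $k\geq 1$ crosscaps, is
$$\Chr(N_k)=\left\lfloor\frac{7+\sqrt{24k+1}}{2}\right\rfloor,$$
except that $\Chr(N_2)=6$. For a surface with boundary, the corresponding question concerns graphs whose vertices all lie on the boundary. The largest chromatic number of such a graph is the \emph{relative chromatic number} $\Chr_0$ of the surface, which Jammes introduced in his study of Steklov eigenvalues. Write $N_{k,p}$ for $N_k$ with $p\geq 1$ holes.

\begin{proposition}[Jammes~\cite{Jammes-Steklov}]
\label{prop-bound}
For all $k,p\geq 1$,
$$\Chr(N_k)-1\leq \Chr_0(N_{k,p})\leq \min\left\{\Chr(N_k),\ \left\lfloor\frac{5+\sqrt{24(k+p)-23}}{2}\right\rfloor\right\}.$$
\end{proposition}

The open question is how many holes are needed to reach the value $\Chr(N_k)$. Jammes showed that $p\geq(\Chr(N_k)-1)/2$ suffices, and he computed $\Chr_0$ for several small surfaces, including all those with $k\leq 3$. The first gap in his table is $N_{4,2}$. We answer the question for every $k$.

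\begin{theorem}
\label{thm-main}
For all $k,p\geq 1$,
$$\Chr_0(N_{k,p})=
\begin{cases}
5 & \text{if } k+p=3,\\[6pt]
\displaystyle\min\left\{\Chr(N_k),\ \left\lfloor\frac{5+\sqrt{24(k+p)-23}}{2}\right\rfloor\right\} & \text{otherwise.}
\end{cases}$$
\end{theorem}

The same number governs an older geometric problem. A surface $S\subset\R^d$ is \emph{substantial} if no hyperplane contains it. It is \emph{tight} if $H_*(S\cap E;\Z_2)\to H_*(S;\Z_2)$ is injective for every open half-space $E$. Banchoff~\cite{Banchoff} and K\"uhnel~\cite{Kuhnel} found the highest dimension in which a closed surface has a substantial tight polyhedral embedding. For surfaces with boundary, Jammes~\cite{Jammes-Tight} proved that $d\leq\Chr_0(S)-1$. Equality for $N_{k,p}$ was obtained by K\"uhnel~\cite[Theorem D]{Kuhnel} when $p=1$ or $p\geq\Chr(N_k)/2$, and by Jammes~\cite{Jammes-Tight} when $k\leq 3$.

\begin{theorem}
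\label{thm-tight}
For all $k,p\geq 1$, the largest $d$ such that $N_{k,p}$ has a substantial tight polyhedral embedding in $\R^d$ is $\Chr_0(N_{k,p})-1$.
\end{theorem}

Both theorems come down to triangulating surfaces with the complete graph $K_n$ so that the vertices lie on a prescribed number of boundary cycles, anywhere up to $n/3$. Closely related results for orientable surfaces appear in work on the genus of $K_n\times K_2$, where triangulations with two boundary cycles are needed (see Sun~\cite{Sun-Prism}). We do not settle the orientable case here.

We divide the vertices into three classes arranged cyclically, as in Bose's construction of Steiner triple systems~\cite{Bose}. That construction was applied to embeddings by Grannell \emph{et al.}~\cite{GGS}, among others, and Ringel~\cite[Chapter 10]{Ringel} also assembles nonorientable embeddings from smaller ones. Our three pieces can be relabeled independently, so prescribing the number of holes becomes a problem about products of permutations. The Hamilton cycle embeddings of Ellingham and Stephens~\cite{ES-Nonorientable} supply one family of pieces. We need a second family to remove a parity restriction, and a further construction for $n\equiv 2\pmod 3$, where the classes have unequal sizes.

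\section{Background}

For embeddings of graphs in surfaces, see Ringel~\cite{Ringel}.

Given a set of triangles, that is, of unordered triples of vertices, the \emph{link} of $v$ is the graph with an edge $(a,b)$ for each triangle $[v,a,b]$. A \emph{triangulation} is a connected set of triangles in which every link is a path or a cycle. It describes a compact surface. The boundary vertices are those whose links are paths, and the boundary edges at such a vertex lead to the two ends of its link.

Fix a direction on each link. An interior edge $(v,w)$ is \emph{twisted} if the links of $v$ and $w$ read $\dots a\,w\,b\dots$ and $\dots a\,v\,b\dots$, with $a$ and $b$ in the same order. A triangulation with $q$ boundary cycles and Euler characteristic $\chi$ is nonorientable in each of the following situations:
\begin{itemize}
\item some cycle of interior edges has an odd number of twisted edges;
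\item $\chi+q$ is odd;
\item it contains all the triangles of a nonorientable triangulation.
\end{itemize}

\subsection{The triangulations we need}

An \emph{$(n,q)$-triangulation} is a nonorientable triangulation with graph $K_n$ and $q$ boundary cycles that has exactly one interior vertex if $n\equiv 1\pmod 3$, and none otherwise. Counting sides of triangles and applying Euler's formula shows that its surface is $N_{k,q}$, where
\begin{equation}
\label{eq-euler}
k+q-1=\left\lfloor\frac{(n-2)(n-3)}{6}\right\rfloor.
\end{equation}

\begin{theorem}
\label{thm-exist}
Let $n\geq 8$ and $m=\lfloor n/3\rfloor$. An $(n,q)$-triangulation exists in each of the following cases:
\begin{enumerate}
\item[(a)] $n\not\equiv 1\pmod 3$ and $2\leq q\leq m$;
\item[(b)] $n\equiv 1\pmod 3$, $n\neq 13$, $1\leq q\leq m$, and $q\equiv m\pmod 2$;
\item[(c)] $n=13$ and $q\in\{1,3\}$.
\end{enumerate}
\end{theorem}

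The proof occupies Sections~\ref{sec-panels}--\ref{sec-general}.

\subsection{Reduction to triangulations}

We use K\"uhnel's criterion \cite[Lemmas 1, 3, and 7]{Kuhnel}, which is also recalled in \cite[\S2.2]{Jammes-Tight}. An embedded polyhedral surface with convex faces is tight if its graph contains all edges of its convex hull, all vertices of the hull lie on its boundary, and each other vertex is in the relative interior of the convex hull of its neighbors. Cutting a small triangle out of the interior of a face adds a hole and preserves tightness \cite[\S4.1]{Jammes-Tight}.

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-tight}, assuming Theorem~\ref{thm-exist}]
The upper bounds and all cases with $k\leq 3$ are due to Jammes~\cite{Jammes-Steklov,Jammes-Tight}. Let $k\geq 4$ and $n=\Chr(N_k)$. Then $n\geq 8$ and $(n-3)(n-4)\leq 6k<(n-2)(n-3)$. The upper bound in Proposition~\ref{prop-bound} equals $n$ exactly when $p\geq p_0$, where
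$$p_0=\left\lceil\frac{(n-2)(n-3)}{6}\right\rceil-k+1.$$
With $m=\lfloor n/3\rfloor$, the range of $k$ gives $2\leq p_0\leq m$ if $n\not\equiv 1\pmod 3$, and $2\leq p_0\leq m+1$ otherwise.

If $p<p_0$, both bounds in Proposition~\ref{prop-bound} equal $n-1$, and we add holes to K\"uhnel's tight embedding of $N_{k,1}$ in $\R^{n-2}$. For $p\geq p_0$, it is enough to treat $p=p_0$. Regard $K_n$ as the graph of a simplex in $\R^{n-1}$. We find a copy of $N_{k,p_0}$ in the $2$-skeleton of the simplex that contains $K_n$ and has these $n$ vertices on its boundary. Any extra vertex will be interior to a $2$-face and surrounded there by its neighbors, so K\"uhnel's criterion will apply and both theorems will follow.

If $n\not\equiv 1\pmod 3$, an $(n,p_0)$-triangulation is the required surface, by \eqref{eq-euler}. Suppose that $n\equiv 1\pmod 3$ and $(n,p_0)\neq(13,5)$. Then there is an $(n,q)$-triangulation with $q=p_0-1$ or $q=p_0$. Let $\omega$ be its interior vertex.

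If $q=p_0-1$, the surface is $N_{k,p_0-1}$. From a face at $\omega$, cut out a triangle with one corner at $\omega$ and the other two in the interior of the face.

If $q=p_0$, the surface is $N_{k-1,p_0}$. Choose $v\neq\omega$ and write its link as $x\dots t\,\omega\dots$, starting from an end for which $x\neq t$. Then $[v,x,\omega]$ is not a face of the triangulation. Let $e$ and $f$ be the barycenters of $[v,x,\omega]$ and $[v,t,\omega]$, and replace the latter face by
$$[v,t,f],\quad [t,\omega,f],\quad [v,x,e],\quad [v,\omega,e].$$
The link of $v$ becomes $f\,t\dots x\,e\,\omega\dots$, that of $\omega$ becomes $f\,t\dots v\,e$, and all other links are also paths. The boundary edge $(x,v)$ gives way to the path $x,e,\omega,f,v$, and the Euler characteristic drops by one. Since the segment $x\dots t$ was reversed, the cycle $(v,t,\omega)$ now has an odd number of twisted edges. The new surface is therefore $N_{k,p_0}$.

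In the remaining case, $k=15$, and $K_{13}$ triangulates $N_{15}$~\cite{Ringel}. Suppose that a set $U$ of $7$ or $10$ vertices contains no face. Then $|U|(|U|-1)$ faces have two vertices in $U$. Each outside vertex is on at most $|U|-1$ of them, so $|U|\leq 13-|U|$, a contradiction. We can thus remove three vertex-disjoint faces one after another. Pair the other four vertices into two edges. For each of these edges, cut out the triangle that it spans with the barycenter of an incident face. This makes five disjoint holes that meet all $13$ vertices.
\end{proof}

\section{Panels}
\label{sec-panels}

\subsection{Relabeling boundaries}

A \emph{seam} between two disjoint sets $X$ and $Y$ of size $m$ is a pair of perfect matchings between them, one red and one blue. Their union consists of even cycles, possibly of length $2$. View the matchings as bijections $X\to Y$, with $\tau$ red and $\sigma$ blue. Then $\sigma^{-1}\tau$ has an $\ell$-cycle for each $2\ell$-cycle of the seam. Relabeling $X$ and $Y$ realizes any pair $(\sigma,\tau)$ with this cycle type.

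Now take three seams, on $(A,B)$, $(B,C)$, and $(C,A)$, with matchings $\sigma_i,\tau_i$ for $i=0,1,2$. The blue cycles in their union correspond to the cycles of $\sigma_2\sigma_1\sigma_0$, and the red ones to the cycles of $\tau_2\tau_1\tau_0$. We control these products with a classical fact.

\begin{proposition}[see Bertram~\cite{Bertram}]
\label{prop-cycles}
Every even permutation of $m$ points is a product of two $m$-cycles.
\end{proposition}

\begin{lemma}
\label{lem-triangles}
Suppose that two of the seams are single cycles and the third has $d$ cycles. If $1\leq q\leq m$ and $q\equiv d\pmod 2$, the seams can be relabeled so that the red edges form $m$ triangles and the blue edges form $q$ cycles.
\end{lemma}
\begin{proof}
Say that the seam on $(A,B)$ has $d$ cycles. Index all three sets by $1,\dots,m$ and make each $\tau_i$ the identity. Choose a permutation $\sigma$ with $q$ cycles. Then $\sigma\sigma_0^{-1}$ is even, so it equals $\sigma_2\sigma_1$ for some $m$-cycles $\sigma_1$ and $\sigma_2$.
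\end{proof}

\begin{lemma}
\label{lem-hamilton}
Suppose that the seam on $(A,B)$ is a single cycle, or that $m\geq 4$ and it consists of a $4$-cycle and one other cycle. Let $d$ be the total number of cycles in the three seams. If $1\leq q\leq m$ and $q\equiv m+d+1\pmod 2$, the seam on $(A,B)$ can be relabeled so that the red edges form one cycle and the blue edges form $q$ cycles.
\end{lemma}
\begin{proof}
Choose $\sigma_0$ so that $\sigma_2\sigma_1\sigma_0$ has $q$ cycles, and put $\pi=\tau_2\tau_1\sigma_0$. We take $\tau_0=\sigma_0\rho$, where $\rho$ must have the cycle type of the seam and $\pi\rho$ must be an $m$-cycle. If the other two seams have $d'$ cycles in total, the sign of $\pi$ is $(-1)^{m-q+d'}$. In the first case $\pi$ is even, and Proposition~\ref{prop-cycles} provides $\rho$.

In the second case $\pi$ is odd. Choose $i$ with $\pi(i)\neq i$ and $j\notin\{i,\pi(i),\pi^{-1}(i)\}$. The even permutation $\pi'=\pi\circ(i\ j)$ has no cycle inside $\{i,j\}$. Erasing $i$ and $j$ from its cycles therefore leaves an even permutation $\pi''$ of $m-2$ points. Choose an $(m-2)$-cycle $\rho'$ on these points such that $\pi''\rho'$ is an $(m-2)$-cycle. Then $\pi'\rho'$ is this cycle with $i$ and $j$ inserted, so we take $\rho=(i\ j)\rho'$.
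\end{proof}

\subsection{Panels with one or two boundary cycles}

A \emph{panel of order $m$} is a triangulation with $m$ \emph{base vertices} and $m$ \emph{apexes} such that
\begin{itemize}
\item two vertices are adjacent unless both are apexes, and
\item every vertex is on the boundary, and every boundary edge joins a base vertex to an apex.
\end{itemize}
The link of each apex is a Hamiltonian path on the base vertices. These links account for $m(m-1)$ triangles, two for each base edge, so every triangle has exactly one apex. Coloring each boundary cycle alternately red and blue makes the boundary a seam.

The \emph{closure} of a panel is obtained by adding a vertex $\infty$ and a triangle $[\infty,x,y]$ for each boundary edge $(x,y)$. The link of $\infty$ is the old boundary, which may be disconnected. Every other link in the closure is a cycle.

\begin{proposition}[Ellingham and Stephens~\cite{ES-Nonorientable}]
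\label{prop-one}
For $m=3$ and all $m\geq 5$, there is a nonorientable panel of order $m$ with one boundary cycle.
\end{proposition}
\begin{proof}
Their theorem states that, for these $m$, the graph $K_{m+1}$ has a nonorientable embedding whose $m$ faces are all Hamiltonian cycles. Subdivide each face with an apex and delete one original vertex.
\end{proof}

We also need an explicit panel $W_r$ of each order $r\geq 3$, made from Walecki's zigzag paths (compare~\cite{ES-Nonorientable}). It has base vertices $x\in\Z_r$ and apexes $\ov{s}$ for $s\in\Z_r$. Each base edge $(x,y)$ lies on a \emph{positive} triangle $[x,y,\ov{x+y}]$ and a \emph{negative} triangle $[x,y,\ov{x+y-1}]$. The links are
\begin{equation}
\label{eq-links}
\begin{array}{rl}
x. & \ov{2x}\quad x{+}1\quad \ov{2x{+}1}\quad x{+}2\quad\dots\quad x{-}1\quad\ov{2x{-}1}\\[2pt]
\ov{2j}. & j\quad j{+}1\quad j{-}1\quad j{+}2\quad j{-}2\quad\dots\\[2pt]
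\ov{2j{-}1}. & j\quad j{-}1\quad j{+}1\quad j{-}2\quad j{+}2\quad\dots
\end{array}
\end{equation}
Every base edge is twisted, so $W_r$ is nonorientable. Call the boundary edges $(x,\ov{2x})$ positive and the boundary edges $(x,\ov{2x-1})$ negative, and give the triangles at $\infty$ in the closure the corresponding signs. For odd $r$, the boundary is one cycle along which the signs alternate. For even $r$, it consists of $r/2$ cycles of length $4$.

Let $r$ be odd. A \emph{chain} in the closure of $W_r$ is a sequence of triangles $[v_{i-1},v_i,a_i]$, $1\leq i\leq r$, where $v_0,\dots,v_r$ lists $\Z_r\cup\{\infty\}$ and $a_1,\dots,a_r$ lists the apexes. To \emph{expand} the chain, introduce vertices $u$ and $z$, add $[u,z,v_0]$ and $[u,z,v_r]$, and replace each triangle of the chain by
$$[v_{i-1},v_i,z],\quad [v_{i-1},a_i,u],\quad [v_i,a_i,u].$$

\begin{lemma}
\label{lem-chain}
Let $0<i<r$. If the two triangles of the chain at $v_i$ have the same sign, then after expansion the link of $v_i$ is a cycle of the form
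$$v_{i-1}\ \ z\ \ v_{i+1}\ \dots\ a_i\ \ u\ \ a_{i+1}\ \dots$$
Otherwise, it consists of two cycles, one through $z$ and one through $u$. All other links are cycles.
\end{lemma}
\begin{proof}
The links of $z$ and $u$ are $(u,v_0,\dots,v_r)$ and $(z,v_0,a_1,v_1,\dots,a_r,v_r)$. The links of $v_0$, $v_r$, and the old apexes are only subdivided. In the link of $v_i$, the edges $(v_{i-1},a_i)$ and $(v_{i+1},a_{i+1})$ are replaced by the paths $v_{i-1}\,z\,v_{i+1}$ and $a_i\,u\,a_{i+1}$. Since signs alternate around the old link, it reads $v_{i-1}\,a_i\dots v_{i+1}\,a_{i+1}\dots$ when the two signs agree and $v_{i-1}\,a_i\dots a_{i+1}\,v_{i+1}\dots$ when they differ. The claim follows.
\end{proof}

For $r=2h+1\geq 3$, consider the sequence
$$0,\ \infty,\ h{+}1,\ h{+}2,\ \dots,\ 2h,\ 1,\ 2,\ \dots,\ h,$$
with the negative triangle on its first edge and the positive triangle on every other edge. The apex labels are $2h;\ 1;\ 2,4,\dots,2h-2;\ 0;\ 3,5,\dots,2h-1$, so this is a chain. The sign changes only at $\infty$. Expanding the chain and deleting $\infty$ therefore gives a panel $W_r^+$ of order $r+1$, with new base vertex $u$ and new apex $z$. It has two boundary cycles. The \emph{short} one is $(z,0,\ov{0},h+1)$. The \emph{long} one is the boundary of $W_r$ with the segment $0,\ov{0},h+1$ replaced by $u$.

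\begin{proposition}
\label{prop-two}
For $m=4$ and all $m\geq 6$, there is a nonorientable panel of order $m$ with two boundary cycles, one of which has length $4$.
\end{proposition}
\begin{proof}
For $m=4$, use $W_4$. For even $m=2h+2\geq 6$, use $W_{m-1}^+$. The expansion leaves the triangles along the cycle $(0,h,h+1)$ intact. In the links of these three vertices it reverses only the segment $\ov{1},h+2$ at $h+1$. Hence all three edges are still twisted.

For $m=9$, the left column below lists the links of the apexes. The right column lists the resulting links of the base vertices, with the apexes omitted.
$$\begin{array}{c@{\qquad\qquad}rl}
0\ 1\ 7\ 6\ 8\ 2\ 5\ 3\ 4 & 0. & 1\ 2\ 8\ 3\ 4\ 5\ 6\ 7\\
4\ 5\ 6\ 1\ 2\ 3\ 8\ 7\ 0 & 1. & 0\ 7\ 3\ 8\ 4\ 5\ 6\ 2\\
8\ 7\ 4\ 5\ 3\ 6\ 2\ 0\ 1 & 2. & 7\ 4\ 8\ 5\ 6\ 0\ 1\ 3\\
1\ 2\ 0\ 8\ 3\ 6\ 4\ 7\ 5 & 3. & 7\ 0\ 1\ 2\ 8\ 6\ 5\ 4\\
5\ 6\ 4\ 8\ 0\ 3\ 1\ 7\ 2 & 4. & 3\ 2\ 1\ 0\ 8\ 6\ 7\ 5\\
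2\ 3\ 1\ 8\ 4\ 0\ 5\ 7\ 6 & 5. & 7\ 0\ 8\ 1\ 2\ 3\ 4\ 6\\
6\ 0\ 5\ 8\ 1\ 4\ 2\ 7\ 3 & 6. & 7\ 8\ 2\ 3\ 4\ 5\ 1\ 0\\
3\ 4\ 2\ 8\ 5\ 1\ 6\ 0\ 7 & 7. & 0\ 8\ 4\ 5\ 6\ 1\ 2\ 3\\
7\ 3\ 0\ 4\ 1\ 5\ 2\ 6\ 8 & 8. & 7\ 3\ 0\ 4\ 1\ 5\ 2\ 6
\end{array}$$
The first two apexes lie on one boundary cycle and the other seven on another. The Euler characteristic is $-27$, so the panel is nonorientable.

Every remaining order is $m=2\ell-1$ with $\ell\geq 4$ and $\ell\neq 5$. We adapt the doubling construction of Ellingham and Stephens~\cite{ES-Orientable}. By induction there is a suitable panel $P$ of order $\ell$. Form three pieces on sets $X$, $X'$, $Y$ of size $\ell$, together with $\ell-1$ further vertices.
\begin{enumerate}
\item From the closure of $P$, delete a base vertex that is not on the specified $4$-cycle. Let $X$ consist of $\infty$ and the other base vertices, and let $Y$ be the set of apexes. The boundary is one cycle on $(X,Y)$. The link of $\infty$ is a path together with the $4$-cycle.
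\item Take $W_\ell$ if $\ell$ is odd and $P$ if $\ell$ is even, with base vertices $X'$ and apexes $Y$. Its number of boundary cycles has the parity of $\ell$.
\item Index $X$ and $X'$ by $\Z_\ell$. The triangles $[x_i,x'_j,z_{i+j}]$ and $[x_i,x'_j,z_{i+j-1}]$ form the standard closed triangulation with graph $K_{\ell,\ell,\ell}$. Delete $z_0$, leaving one boundary cycle on $(X,X')$.
\end{enumerate}
By Lemma~\ref{lem-triangles} with $q=\ell$, the pieces can be relabeled so that each color forms $\ell$ triangles. Add all $2\ell$ of these triangles as faces. At each vertex of $X\cup X'\cup Y$, this joins two paths of the link into one cycle. The set $X\cup X'$ is now a clique joined to $2\ell-1$ independent vertices. Every link is a cycle, except that the link of $\infty$ also retains its $4$-cycle. Deleting $\infty$ gives the required panel. It is nonorientable because it contains the second piece.
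\end{proof}

\section{Eight small cases}

Propositions~\ref{prop-one} and \ref{prop-two} omit some orders below $6$, so a few triangulations must be given directly.

\begin{proposition}
\label{prop-small-two}
There is an $(n,2)$-triangulation for $n=8,9,14,15$.
\end{proposition}
\begin{proof}
For $n=8$, take the following paths as links:
$$\begin{array}{rl@{\qquad\qquad}rl}
0. & 1\ 5\ 7\ 2\ 3\ 6\ 4 & 4. & 0\ 6\ 1\ 7\ 2\ 5\ 3\\
1. & 0\ 5\ 3\ 7\ 4\ 6\ 2 & 5. & 7\ 0\ 1\ 3\ 4\ 2\ 6\\
2. & 1\ 6\ 5\ 4\ 7\ 0\ 3 & 6. & 5\ 2\ 1\ 4\ 0\ 3\ 7\\
3. & 2\ 0\ 6\ 7\ 1\ 5\ 4 & 7. & 6\ 3\ 1\ 4\ 2\ 0\ 5
\end{array}$$
The boundary cycles are $(0,1,2,3,4)$ and $(5,6,7)$. The only twisted edge of the cycle $(0,5,1,6)$ is $(5,1)$.

For $n=9$, apply the powers of $(0\,2\,4)(1\,3\,5)(6\,7\,8)$ to the links
$$\begin{array}{rl}
0. & 1\ 3\ 6\ 4\ 7\ 2\ 8\ 5\\
1. & 0\ 3\ 8\ 4\ 5\ 7\ 6\ 2\\
6. & 7\ 1\ 2\ 4\ 0\ 3\ 5\ 8
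\end{array}$$
The boundary cycles are $(0,1,\dots,5)$ and $(6,7,8)$, and all edges of the cycle $(0,2,4)$ are twisted.

For $n=14$, use vertices $i$ and $i'$ for $i\in\Z_7$ and the translates of
$$\begin{array}{rl}
0. & 1\ \ 3\ \ 0'\ \ 2'\ \ 6'\ \ 5'\ \ 1'\ \ 5\ \ 4\ \ 4'\ \ 3'\ \ 2\ \ 6\\
0'. & 2'\ \ 0\ \ 3\ \ 6'\ \ 1\ \ 3'\ \ 2\ \ 1'\ \ 4\ \ 6\ \ 4'\ \ 5\ \ 5'
\end{array}$$
The boundary consists of two $7$-cycles, and $\chi=-21$.

For $n=15$, start with the $(8,2)$-triangulation and a vertex $v$ with link $y_1\dots y_7$. Take a panel of order $8$ with apexes $y_0,\dots,y_7$ and boundary $(y_0,x_1,y_1,\dots,x_7,y_7,x_8)$. Delete $v$ and $y_0$, and add $[y_{i-1},x_i,y_i]$ for $2\leq i\leq 7$. In the link of $y_i$, the vertex $v$ is replaced by a path through $x_1,\dots,x_8$. For $2\leq i\leq 7$, the link of $x_i$ is closed up and then opened at $y_0$. The links of $x_1$ and $x_8$ each lose an end. On the boundary, $v$ is replaced by the old link of $y_0$. There are still two boundary cycles, and $\chi=-25$.
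\end{proof}

In the other four cases we construct a closed embedding of $K_n$ with a \emph{cotriangular patchwork} in the sense of Sun~\cite{Sun-Prism}: a family of faces that passes through each vertex exactly once and includes all nontriangular faces. Removing these faces gives the desired triangulation.

\begin{proposition}
\label{prop-small-more}
There is an $(n,q)$-triangulation for $(n,q)=(11,3)$, $(14,4)$, $(12,3)$, and $(15,4)$.
\end{proposition}
\begin{proof}
Each of the following cyclic links of $0$ generates a closed triangulation under translation. Lettered vertices are fixed, except that odd translations exchange $x$ and $y$ when $n=14$.
$$\begin{array}{c|c|l}
n & \text{group} & \text{link of } 0\\ \hline
11 & \Z_9 & x\ \ 1\ \ 4\ \ 6\ \ 5\ \ 2\ \ y\ \ 7\ \ 3\ \ 8\\
14 & \Z_{12} & x\ \ 3\ \ 10\ \ 6\ \ 4\ \ 11\ \ y\ \ 9\ \ 7\ \ 8\ \ 2\ \ 5\ \ 1\\
12 & \Z_{11} & 2\ \ 7\ \ 8\ \ 6\ \ 4\ \ 1\ \ w\ \ 10\ \ 3\ \ 9\ \ 5\\
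15 & \Z_{14} & 10\ \ 11\ \ 6\ \ 2\ \ 7\ \ 9\ \ 3\ \ 13\ \ w\ \ 1\ \ 4\ \ 12\ \ 5\ \ 8
\end{array}$$
In the first two rows, the only missing edge is $(x,y)$. In the last two, the graph is complete. For $n=12$, delete the edge $(3,8)$, flip the edge $(2,6)$ to $(3,8)$, and put $(x,y)=(2,6)$. For $n=15$, delete $(5,9)$, flip $(10,13)$ to $(5,9)$, and put $(x,y)=(10,13)$. Each deletion leaves a quadrilateral face.

In all four cases, $(x,y)$ is now the only missing edge, and the link of $0$ reads $x\,s\dots y\,t\dots$. Replace $[0,x,s]$ and $[0,y,t]$ by $[0,x,y]$ and $[0,s,x,y,t]$. This is the usual way of adding an edge with a crosscap (see \cite[\S13]{Sun-Faces}). It replaces the disk around $0$ by a M\"obius band, so we obtain a nonorientable embedding of $K_n$. The patchworks are as follows:
$$\begin{array}{c|l}
n & \text{faces}\\ \hline
11 & [0,1,x,y,7],\ [2,3,6],\ [4,5,8]\\
14 & [0,3,x,y,9],\ [11,1,4],\ [5,7,10],\ [2,6,8]\\
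12 & [0,7,2,6,4],\ [3,5,8,1],\ [9,10,w]\\
15 & [0,11,10,13,w],\ [5,6,9,3],\ [2,4,8],\ [7,12,1]
\end{array}$$
Removing them completes the proof.
\end{proof}

\section{The general constructions}
\label{sec-general}

Let $A$, $B$, and $C$ be disjoint sets of size $m\geq 3$. Place panels on $(A,B)$, $(B,C)$, and $(C,A)$, with the base vertices in the first set of each pair. Every pair of vertices is an edge of exactly one panel. The link of each vertex $v$ consists of two disjoint paths. Each path has a red end and a blue end, according to the color of the edge from $v$ to that end. Joining the two red ends at every vertex will leave the blue edges as the boundary.

\subsection{$n\equiv 0\pmod 3$}

\begin{theorem}
\label{thm-zero}
There is a $(3m,q)$-triangulation for all $m\geq 3$ and $2\leq q\leq m$.
\end{theorem}
\begin{proof}
If the red edges form $m$ triangles, adding these as faces joins the red ends of every link. For $m\neq 4$, use two panels with one boundary cycle, and a third with one or two according to whether $q$ is odd or even. By Lemma~\ref{lem-triangles} and Propositions~\ref{prop-one} and \ref{prop-two}, this handles all odd $q$, and all even $q$ when $m\geq 6$.

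For $m=4$, use three copies of $W_4$ and make the red matchings the identity. The blue matchings can be any three double transpositions. Taking them all equal gives $q=2$, and taking them all distinct gives $q=4$.

Each of these surfaces contains a nonorientable panel. The remaining pairs $(9,2)$, $(12,3)$, $(15,2)$, and $(15,4)$ are covered by Propositions~\ref{prop-small-two} and \ref{prop-small-more}.
\end{proof}

\subsection{$n\equiv 1\pmod 3$}

\begin{theorem}
\label{thm-one}
Let $m\geq 3$ and $1\leq q\leq m$. There is a $(3m+1,q)$-triangulation if $m\neq 4$ and $q\equiv m\pmod 2$, or if $m=4$ and $q$ is odd.
\end{theorem}
\begin{proof}
Use three panels from Proposition~\ref{prop-one}, or three copies of $W_4$ if $m=4$. Lemma~\ref{lem-hamilton}, with $d=3$ or $d=6$, makes the red edges a Hamiltonian cycle and the blue edges $q$ cycles. Add a vertex $\omega$ and a triangle $[\omega,x,y]$ for each red edge $(x,y)$. The link of $\omega$ is the red cycle, and in every other link $\omega$ joins the two red ends. The surface is nonorientable because its panels are.
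\end{proof}

\subsection{$n\equiv 2\pmod 3$}

Here we enlarge $C$ by one vertex, using a variant of Bouchet's diamond sum~\cite{Bouchet}. Let $P_1$ and $P_2$ be panels of order $m+1$ with colored boundaries. Choose a base vertex $\beta$ of $P_1$ and an apex $\alpha$ of $P_2$. Identify the apexes of $P_1$ with the base vertices of $P_2$ so that the links of the chosen vertices are
$$\begin{array}{rl}
\beta. & c_0\ \ b_1\ \ c_1\ \ b_2\ \ \dots\ \ b_m\ \ c_m\\
\alpha. & c_0\ \ c_1\ \ \dots\ \ c_m
\end{array}$$
Put $e_0=(c_0,\beta)$ and $f_0=(c_0,\alpha)$. For $0<i<m$, follow the link of $c_i$ in $P_1$ from $\beta$ through $b_i$ to its end, and let $e_i$ be the boundary edge from $c_i$ to that end. Define $f_i$ in $P_2$ in the same way, going from $\alpha$ through $c_{i-1}$.

We allow $P_2$ to fall short of being a panel in one respect. A vertex $c_i$ with $0<i<m$ may be \emph{pinched}, meaning that its link in $P_2$ is the disjoint union of a path and a cycle through $\alpha$. In that case $f_i$ is left undefined. The pair $(P_1,P_2)$ is \emph{compatible} if $e_i$ and $f_i$ have different colors whenever both are defined.

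\begin{lemma}
\label{lem-join}
Suppose that a compatible pair of order $m+1$ has $d'$ boundary cycles in total, and that Proposition~\ref{prop-one} or \ref{prop-two} provides a panel $P_0$ of order $m$ with $d_0$ boundary cycles. If $1\leq q\leq m$ and $q\equiv m+d_0+d'+1\pmod 2$, there is a $(3m+2,q)$-triangulation.
\end{lemma}
\begin{proof}
Let $B=\{b_1,\dots,b_m\}$ and $C=\{c_0,\dots,c_m\}$, and let $A$ consist of the apexes of $P_2$ other than $\alpha$. Delete $\alpha$ and $\beta$, add the triangles $[c_{i-1},b_i,c_i]$ for $1\leq i\leq m$, and place $P_0$ on $(A,B)$. The graph is now complete on $A\cup B\cup C$. We claim that the links of $c_0$ and $c_m$ are single paths, that every other link consists of two paths, and that each of these paths has a red end and a blue end.

This is clear on $A$. It holds at $b_i$ because the segment $c_{i-1}\,\beta\,c_i$ has simply become an edge. For $0<i<m$, the link of $c_i$ gains the edges $(b_i,c_{i-1})$ and $(b_{i+1},c_{i+1})$. If $c_i$ is not pinched, one resulting path ends at $e_i$ and $f_i$, and the other ends at the remaining two boundary edges. Compatibility gives the claim. If $c_i$ is pinched, the former cycle through $\alpha$ takes the place of $\beta$. One path then has both ends in $P_1$ and the other has both ends in $P_2$, so the claim holds again. At $c_0$ and at $c_m$, the new triangle joins two paths into one. The colors of its ends are opposite to those of $e_0$ and $f_0$ at $c_0$, and equal to them at $c_m$. This proves the claim.

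To count cycles, temporarily identify $c_0$ with $c_m$. On the boundaries of $P_1$ and $P_2$, this amounts to contracting the paths $c_0\,\beta\,c_m$ and $c_0\,\alpha\,c_m$. We obtain three seams on sets of size $m$, with $d_0+d'$ cycles in total. By Lemma~\ref{lem-hamilton}, we can relabel $P_0$ to get one red cycle and $q$ blue cycles. After undoing the identification, the red edges form a Hamiltonian path from $c_0$ to $c_m$. The blue edges form a path from $c_0$ to $c_m$ and $q-1$ cycles.

Finally, add a vertex $\omega$ and a triangle $[\omega,x,y]$ for each red edge $(x,y)$. Every link becomes a single path. The boundary consists of the blue edges together with $(c_0,\omega)$ and $(\omega,c_m)$, so it has $q$ cycles. The surface is nonorientable because it contains $P_0$.
\end{proof}

\begin{lemma}
\label{lem-pairs}
Let $m\geq 3$. There is a compatible pair of order $m+1$ with $d'=2$ if $m$ is even, and with $d'=3$ if $m$ is odd. For $m=5$, there is also one with $d'=6$.
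\end{lemma}
\begin{proof}
First let $P_1$ and $P_2$ be copies of $W_{m+1}$, with $\beta=0$ and $\alpha=\ov{0}$. In $P_1$ we have $c_i=\ov{i}$ and $b_i=i$. By \eqref{eq-links}, the link of $\ov{i}$ for $i>0$ starts at $\lceil i/2\rceil$ and reaches $i$ immediately before $0$. Hence
\begin{equation}
\label{eq-e}
e_i=(\lceil i/2\rceil,\ov{i})\qquad(0\leq i<m),
\end{equation}
which is positive exactly when $i$ is even. In $P_2$, the sequence $c_0,c_1,\dots$ is $0,1,-1,2,-2,\dots$. Thus $c_{i-1}+c_i$ is $0$ for even $i$ and $1$ for odd $i$. In the link of $c_i$ in \eqref{eq-links}, the vertex $c_{i-1}$ precedes $\ov{0}$ in the first case and follows it in the second. So $f_i$ is also positive exactly when $i$ is even.

If $m$ is even, each boundary is one cycle with alternating signs. Color the positive edges blue in $P_1$ and red in $P_2$.

If $m=5$, each boundary consists of three $4$-cycles, which can be colored independently. In $P_1$ they contain, respectively, $e_0$, the adjacent edges $e_1,e_2$, and the adjacent edges $e_3,e_4$. In $P_2$ they contain $f_0$, the opposite edges $f_1=(1,\ov{1})$ and $f_4=(4,\ov{2})$, and the opposite edges $f_2=(5,\ov{4})$ and $f_3=(2,\ov{3})$. Color $e_0,e_1,e_4,f_2,f_3$ blue and the other five red.

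Now let $m=2h+1$. Take $P_1=W_m^+$ and $\beta=0$, whose link is
$$\ov{0}\ \ 1\ \ \ov{1}\ \ 2\ \ \dots\ \ m{-}1\ \ \ov{m{-}1}\ \ u\ \ z.$$
Expansion only subdivides the links of the old apexes, and none of the edges in \eqref{eq-e} leaves the boundary, so \eqref{eq-e} still holds. The edge $e_0$ is on the short boundary cycle. The edges $e_2,e_4,\dots,e_{m-1}$ are positive edges of the long cycle, so they share a color, which can be chosen independently of the color of $e_0$. It therefore suffices to find $P_2$ with one boundary cycle such that $c_i$ is pinched for every odd $i<m$, and all defined $f_i$ with $i>0$ share a color.

In the closure of $W_m$, rename each base vertex $x$ as $4x$ and each apex $\ov{s}$ as $\ov{4s+2}$. The triangles of sign $\pm$ become $[x,y,\ov{x+y\pm 2}]$ and $[x,\infty,\ov{2x\pm 2}]$. Let $v_0,\dots,v_m$ be
$$0,\ 2h,\ 2h{-}1,\ \dots,\ h{+}1,\ \infty,\ 1,\ 2,\ \dots,\ h,$$
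and choose triangles on its edges as follows. The last two columns give the sets of apex labels used.
{\small
$$\begin{array}{l|l|l|l}
\text{edges} & \text{positive when} & h\text{ odd} & h\text{ even}\\ \hline
(h{+}j,h{+}j{+}1),\ 1\leq j\leq h & j\text{ is odd} & 1;\ 2,4,\dots,2h{-}2 & 2,4,\dots,2h\\
(h{+}1,\infty) & h\text{ is even} & 2h & 3\\
(\infty,1) & \text{never} & 0 & 0\\
(h{-}j,h{-}j{+}1),\ 1\leq j<h & j\text{ is even} & 3,5,\dots,2h{-}1 & 1;\ 5,7,\dots,2h{-}1
\end{array}$$
}%
Every apex occurs once, so this is a chain. Consecutive signs agree only at $v_{h+1}=\infty$ when $h$ is odd, and only at $v_h=h+1$ and $v_{h+2}=1$ when $h$ is even. All of these indices are even.

Expand the chain, delete its new vertex $u$, and let $\alpha$ be its new vertex $z$. Call the result $P_2$. Its base vertices are $c_i=v_i$, including $\infty$, and its boundary is the single cycle $(z,v_0,a_1,v_1,\dots,a_m,v_m)$. By Lemma~\ref{lem-chain}, $c_i$ is pinched wherever the sign changes. At the other indices $0<i<m$, the same lemma gives $f_i=(v_i,a_{i+1})$. These edges all have the same color, as required.
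\end{proof}

\begin{corollary}
\label{cor-two}
There is a $(3m+2,q)$-triangulation for all $2\leq q\leq m$.
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem-join} and \ref{lem-pairs}. For $m\geq 6$, both $d_0=1$ and $d_0=2$ are available, so we obtain every $q$. For $m=5$, we obtain every $q$ from $d_0=1$ and $d'=3$ or $6$. For $m=4$, the values $d_0=d'=2$ give $q=3$. For $m=3$, the values $d_0=1$ and $d'=3$ give $q=2$. The remaining pairs $(8,2)$, $(11,3)$, $(14,2)$, and $(14,4)$ are covered by Propositions~\ref{prop-small-two} and \ref{prop-small-more}.
\end{proof}

Theorems~\ref{thm-zero} and \ref{thm-one} and Corollary~\ref{cor-two} together prove Theorem~\ref{thm-exist}.

\end{document}
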